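\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\pair}[2]{\big\langle #1, #2 \big\rangle}
\newcommand{\jx}{\langle x \rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\calO}{\mathcal{O}}
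\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\db}{\bar\partial}

\title[Rakhmanov's theorem for unbounded Jacobi matrices]
{Rakhmanov's theorem for unbounded Jacobi matrices: Periodic perturbations and Dirac potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Jacobi parameters of measures which have tails of Freud type and are arbitrary on a compact set. We prove that they differ from explicit regular sequences by a bounded, slowly modulated oscillation with a single frequency. Asymptotically, its amplitude is at most half of the measure of the set where the density vanishes. This gives the theorems of Rakhmanov and Denisov for unbounded Jacobi matrices. For even measures with tail exponent less than three we identify the oscillation with the potential of a Dirac operator.
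\end{abstract}

\maketitle

\section{Introduction}
Let $\mu$ be a positive measure on $\RR$ with infinite support and finite moments. Its orthonormal polynomials satisfy
\[
	x p_n(x) = a_n p_{n+1}(x) + b_n p_n(x) + a_{n-1} p_{n-1}(x),
\]
where $a_n > 0$ and $b_n \in \RR$. These numbers are the entries of a \emph{Jacobi matrix} $A$. If $A$ is self-adjoint, then $\mu$ is a multiple of its spectral measure. We write $\mu'$ for the density of the absolutely continuous part of $\mu$.

For bounded matrices, absolutely continuous spectrum imposes a rigid structure on the coefficients. Rakhmanov \cite{Ra} proved that if $\supp \mu = [-2,2]$ and $\mu' > 0$ almost everywhere there, then $a_n \to 1$ and $b_n \to 0$. Denisov \cite{De1} allowed eigenvalues outside the interval, and Remling \cite{Re} treated arbitrary sets. None of these theorems requires any regularity of $\mu$.

In the unbounded case, most of what is known goes from the coefficients to the measure. Clark \cite{Cl} showed that regularly growing coefficients which satisfy Carleman's condition give absolutely continuous spectrum on the whole line. Moszy\'nski \cite{Mo} exhibited a periodic perturbation that opens a gap. \'Swiderski and Trojan \cite{ST} studied $N$-periodic perturbations of regular sequences with $b_n/a_n \to q \in (-2,2)$. They found no gap unless $q$ takes one of the \emph{critical} values $2\cos(k\pi/N)$, and for these they located the single interval where a gap may lie. This leaves the converse question. Which perturbation of the coefficients is forced by a gap, or by any other feature of the measure?

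The classical inverse result is Freud's conjecture, proved by Lubinsky, Mhaskar and Saff \cite{LMS} (see also \cite{LL}). It gives $a_n$ up to a factor $1 + o(1)$, so it cannot see a bounded perturbation. Finer asymptotics have been obtained by the Riemann--Hilbert method for special weights \cite{DKMVZ, KM}, also in the presence of a jump \cite{IK} or of a power singularity \cite{LKMK}. That method needs an explicit description of every singularity of the measure.

In this article we answer the question for measures which are regular near infinity and arbitrary otherwise. A real function $V \in C^\infty(\RR)$ is of \emph{Freud type} with exponent $\beta \geq 1$ if
\[
	\lim_{x \to \pm\infty} \frac{V(x)}{|x|^\beta} = c_\pm \in (0,\infty), \qquad
	V^{(k)}(x) = O\big(|x|^{\beta-k}\big) \quad (|x| \to \infty,\ k \geq 0).
\]
Let $\omega$ denote the arcsine distribution on an interval $[e_-,e_+]$. For large $t$, the \emph{Mhaskar--Rakhmanov--Saff numbers} $e_\pm(t)$ are the solution, specified in Section~\ref{sec:2}, of
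\[
	\int V'(x) \, d\omega(x) = 0, \qquad \int x V'(x) \, d\omega(x) = 2t.
\]
We set
\[
	\tilde a_n = \frac{e_+(n+1) - e_-(n+1)}{4}, \qquad
	\tilde b_n = \frac{e_+(n+\frac12) + e_-(n+\frac12)}{2}.
\]
Then $\tilde a_n$ is of order $n^{1/\beta}$, and $\tilde b_n/\tilde a_n \to -2\cos\theta$ for some $\theta \in (0,\pi)$. For example, $V(x) = x^2/2$ gives $\tilde a_n = \sqrt{n+1}$, $\tilde b_n = 0$ and $\theta = \pi/2$. Given a measure $\mu$, there are unique complex numbers $\zeta_n$ such that
\begin{equation}
	\label{eq:zeta}
	a_n = \tilde a_n + \tfrac12 \Re\big(\zeta_n \ue^{i(2n+1)\theta}\big), \qquad
	b_n = \tilde b_n + \Re\big(\zeta_n \ue^{2in\theta}\big).
\end{equation}
Our first result follows from Theorem~\ref{thm:exact} and Proposition~\ref{prop:tails}.

\begin{main}
	\label{thm:A}
	Let $V$ be of Freud type. Let $\mu$ be a finite positive measure which outside some compact set is absolutely continuous and satisfies
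	\begin{equation}
		\label{eq:tails}
		\log \mu'(x) = -V(x) + O\big(|x|^{-1-\delta}\big)
	\end{equation}
	for some $\delta > 0$. Then
	\[
		\lim_{n \to \infty} (\zeta_{n+1} - \zeta_n) = 0
		\qquad\text{and}\qquad
		\limsup_{n \to \infty} |\zeta_n| \leq \tfrac12 \big|\{x \in \RR : \mu'(x) = 0\}\big|.
	\]
	In particular, if $\mu' > 0$ almost everywhere, then $a_n - \tilde a_n \to 0$ and $b_n - \tilde b_n \to 0$.
\end{main}

On the compact set the measure may have any singular part and infinitely many gaps. Nevertheless, the perturbation is bounded and has only one frequency. The oscillating factor in \eqref{eq:zeta} is $N$-periodic exactly when $-2\cos\theta$ is one of the critical values of \cite{ST}. The last assertion is Rakhmanov's theorem with the same conclusion as in the bounded case, namely that the perturbation is compact. It fails for $\beta < 1$, see Remark~\ref{rem:sharp}.

The constant $1/2$ is optimal, and it is attained by every measure with a single gap. This is the content of the next theorem, whose proof is completed in Section~\ref{sec:3.4}.

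\begin{main}
	\label{thm:B}
	Let $\mu$ be as in Theorem~\ref{thm:A}. Suppose that $\mu' > 0$ almost everywhere outside an interval $(\lambda_-,\lambda_+)$, and that $\supp\mu$ has no accumulation point inside it. Then
	\[
		\lim_{n \to \infty} |\zeta_n| = \tfrac12 (\lambda_+ - \lambda_-).
	\]
	If, moreover, $\mu$ and $V$ are even and $\lambda_\pm = \pm\lambda$ with $\lambda > 0$, then
	\[
		a_n = \tilde a_n \pm (-1)^n \frac{\lambda}{2} + o(1),
	\]
	with the minus sign if and only if $\mu(\{0\}) > 0$.
\end{main}

For even measures we can compute the modulation itself. Let $V$ be even, let $\beta < 3$, and let $I$ be a compact interval symmetric about zero. An even function $W$ is \emph{adapted to $I$} if $W - V \in C_c^\infty(\RR)$ and
\[
	\mathrm{p.v.} \int_\RR \frac{W'(x)}{x} \frac{dx}{x^2 - \lambda^2} = 0
\]
for all $\lambda \neq 0$ in a neighbourhood of $I$. Such a function always exists, and for $V(x) = x^2/2$ one can take $W = V$. The following theorem is proved in Section~\ref{sec:3.5}.

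\begin{main}
	\label{thm:C}
	Let $V$ be even and of Freud type with $1 \leq \beta < 3$, and let $W$ be adapted to $I$. Let $\mu$ be an even finite positive measure equal to $\ue^{-V} dx$ outside $I$. Let $\kappa$ be the potential of the Dirac system
	\begin{equation}
		\label{eq:dirac}
		\frac{dY}{dt} = \begin{pmatrix} \kappa(t) & -z \\ z & -\kappa(t) \end{pmatrix} Y, \qquad
		Y(0) = \begin{pmatrix} 1 \\ 0 \end{pmatrix},
	\end{equation}
	whose spectral measure is $\pi^{-1} \ue^{W} d\mu$. Then
	\[
		a_n = \tilde a_n + \frac{(-1)^n}{2} \kappa(t_n) + o(1)
	\]
	whenever
	\[
		t_n = \frac{2\tilde a_n}{\pi} \int_0^{2\tilde a_n} \frac{W'(x) \, dx}{x \sqrt{4\tilde a_n^2 - x^2}} + o(1).
	\]
\end{main}

Thus every even measure with Gaussian tails $\ue^{-x^2/2}dx$ satisfies $a_n = \sqrt{n} + \frac12 (-1)^n \kappa(\sqrt n) + o(1)$, however irregular it is on $I$. We do not obtain such a formula for $\beta \geq 3$, or for measures which are not even.

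The proofs rest on a trace formula, which expresses $a_n - \tilde a_n$ and $b_n - \tilde b_n$ through the Green matrix at bounded energies. Several tools are borrowed. At the scale of the largest zero we use the differential equation for orthogonal polynomials \cite{CI}, in a form close to the loop equation \cite{Jo}, and almost analytic extensions as in \cite{MM}. A slowly varying quadratic form plays the role of the Tur\'an determinants in \cite{ST}. At bounded energies we adapt the value distribution argument of Breimesser and Pearson \cite{BP} and its use in \cite{Re}. In Theorem~\ref{thm:C} the Dirac system serves as a local model, like a parametrix in \cite{DKMVZ}, although nothing explicit is known about its solutions. Alternating corrections governed by a system of Dirac type occur in the double scaling limit of \cite{BI} and, heuristically, in \cite{YAM}.

Section~\ref{sec:2} collects the identities and the analytic tools. The theorems are proved in Section~\ref{sec:3}, and Section~\ref{sec:4} contains consequences and examples.

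\subsection*{Notation}
The letter $c$ denotes positive constants independent of $n$, not necessarily the same at each occurrence. We write $z = x + iy$ and $\jx = (1+x^2)^{1/2}$. The upper half-plane is $\CC_+$, the Riemann sphere is $\hat\CC$, and $X^t$ is the transpose of $X$. Finally,
\[
	E = \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix}, \qquad
	\sigma_1 = \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}, \qquad
	\sigma_3 = \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix}.
\]

\section{Preliminaries}
\label{sec:2}
A \emph{Herglotz function} is a holomorphic function on $\CC_+$, scalar or symmetric matrix valued, with non-negative imaginary part. It satisfies
\begin{equation}
	\label{eq:herg}
	\norm{f(z)} + y \norm{f'(z)} \leq c \norm{f(i)} (1+|z|^2)/y.
\end{equation}
If $f$ is scalar and non-zero, then $\arg f \in [0,\pi]$ is the Poisson integral of its boundary values. Hence, when such functions converge locally uniformly to a limit which is not a real constant, their boundary arguments converge weak-$*$ in $L^\infty(\RR)$.

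We extend $V$ to the complex plane by the usual series
\[
	V(z) = \sum_{k \geq 0} \frac{V^{(k)}(x)}{k!} (iy)^k \, \tau\Big(\frac{l_k y}{\jx}\Big),
\]
where $\tau$ is a cut-off function equal to $1$ near zero and $l_k$ grows fast enough. Then $|\db V(z)| \leq c_j \jx^{\beta-1} (|y|/\jx)^j$ for every $j$, with corresponding bounds for the derivatives. We write $V' = \partial V$. Test functions are extended in the same way.

Let $X \subset \RR$ be open. A sequence $(f_n)$ of smooth functions, defined on the upper half of a neighbourhood of $X$, is \emph{moderate on $X$} if the following holds near each point of $X$, uniformly for large $n$: each derivative of $f_n$ is $O(y^{-k})$ for some $k$, and each derivative of $\db f_n$ is $O(y^j)$ for all $j$. Derivatives of order zero are included. Moderate sequences form an algebra closed under differentiation. We write $f_n = \calO(\delta_n)$ if $(f_n)$ is moderate and locally $|f_n| \leq c \delta_n y^{-k}$ for some $k$.

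By Stokes' formula, a moderate sequence has distributional boundary values, and for every $j$
\[
	\pair{f_n}{\varphi} = \int (f_n \varphi)(x+iy) \, dx + O(y^j), \qquad \varphi \in C_c^\infty(X).
\]
We use the following two facts. The first one is a consequence of this formula.
\begin{itemize}
	\item[(M1)] If a moderate sequence converges pointwise for $y > 0$, then its boundary values converge. If $f_n = \calO(\delta_n)$ and $\delta_n \to 0$, then $\pair{f_n}{\varphi} = O(\delta_n^{3/4})$. Both statements hold uniformly on bounded sets of test functions.
	\item[(M2)] If $(f_n)$ is moderate and the boundary values of $\Im f_n$ are bounded in $C^\infty(X)$, then $(f_n)$ is locally bounded in $C^\infty$ up to $X$.
\end{itemize}
To see (M2), localize and subtract the Cauchy transform of $\db f_n$, and then the Cauchy integral of the imaginary part of the remaining boundary values. Both are bounded in $C^\infty$. What is left extends holomorphically by reflection and is $O(|y|^{-k})$, so it is locally bounded.

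For $z \in \CC_+$ we set
\[
	m(z) = \int \frac{d\mu(s)}{s-z}, \qquad
	q_k(z) = \int \frac{p_k(s) \, d\mu(s)}{s-z}, \qquad
	K_n(z) = \sum_{k=0}^n |p_k(z)|^2,
\]
and $\bp_n = (p_n,p_{n+1})^t$, $\bq_n = (q_n,q_{n+1})^t$. The Christoffel--Darboux formulas read
\begin{equation}
	\label{eq:cd}
	\begin{aligned}
	(s-z) \sum_{k=0}^n p_k(s) p_k(z) &= a_n \bp_n(s)^t E \bp_n(z), \\
	(s-z) \sum_{k=0}^n p_k(s) q_k(z) &= 1 + a_n \bp_n(s)^t E \bq_n(z).
	\end{aligned}
\end{equation}
They give $a_n \det[\bp_n,\bq_n] = 1$, $y K_n = a_n \Im (p_{n+1} \bar p_n)$, and
\[
	\psi_n(z) := \int \frac{K_n(s) \, d\mu(s)}{z-s} = -\sum_{k=0}^n p_k(z) q_k(z) = a_n \det[\bp_n',\bq_n].
\]
Our main object is the Herglotz function
\begin{equation}
	\label{eq:M}
	M_n(z) = a_n \big(\bp_n \bq_n^t + \bq_n \bp_n^t\big) = 2 a_n \int \frac{\bp_n(s) \bp_n(s)^t}{s-z} \, d\mu(s) - \sigma_1.
\end{equation}
It has determinant $-1$, so $\norm{M_n} \geq 1$.

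We recall the theory of Weyl circles (see \cite[Chapters 1 and 2]{Ak}). For every non-zero $v \in \RR^2$ there is a rational Herglotz function $m_{n,v}$, real on $\RR$, such that
\begin{equation}
	\label{eq:weyl}
	\frac{v^t \bq_n}{v^t \bp_n} = m - m_{n,v}, \qquad |m(z) - m_{n,v}(z)| \leq \frac{1}{y K_n(z)}.
\end{equation}
Taking for $v$ the coordinate vectors, we obtain
\begin{equation}
	\label{eq:qsmall}
	a_n \norm{\bq_n(z)}^2 \leq \frac{\norm{M_n(z)}}{y K_n(z)}.
\end{equation}
Our measures have an exponential moment. Hence they are determinate, polynomials are dense in $L^2(\mu)$, and $K_n \to \infty$ on $\CC_+$.

\begin{prop}
	\label{prop:alg}
	Omitting the index $n$, put
	\[
		\Lambda = \psi - \tfrac12 V', \qquad
		H = a \big(\bp' \bq^t - \bq' \bp^t\big) - \tfrac12 V' M, \qquad
		\Gamma(M) = \frac{M_{11}'}{2M_{11}} - \frac{M_{11}}{2} \Big(\frac{M_{12}}{M_{11}}\Big)'.
	\]
	Then $H$ is symmetric, and
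	\begin{gather}
		\label{eq:H}
		H = \Lambda M + \tfrac12 M' E M, \qquad -\det H = \Lambda^2 + \tfrac14 \det M', \\
		\label{eq:ode}
		\bp' = \big(HE + \tfrac12 V'\big) \bp, \qquad \bq' = -\psi \bq - \tfrac12 M' E \bq, \qquad \psi = -\frac{q_n'}{q_n} + \Gamma(M).
	\end{gather}
	On an open set where $d\mu = \ue^{-V} dx$, the boundary values satisfy $\Im H = 0$ and
	\begin{gather}
		\label{eq:refl}
		\Re M = \frac{a \ue^V}{\pi} \Im (\bq \bq^t), \qquad \Re \Lambda = \frac{a \ue^V}{2\pi} \Im \det[\bq',\bq], \\
		\label{eq:amp}
		\pi^{-1} a \ue^V |q_n|^2 = -i M_{11} + \pi^{-1} a \ue^V q_n^2.
	\end{gather}
\end{prop}
\begin{proof}
	Let $\Psi = [\bp,\bq]$ and $\Phi = ME = \Psi \sigma_3 \Psi^{-1}$. The matrix $T = \Psi' \Psi^{-1} = a (\bp' \bq^t - \bq' \bp^t) E$ is traceless, because $\det\Psi$ is constant. Hence $H$ is symmetric. We have $T\Phi - \Phi T = \Phi'$ and $T\Phi + \Phi T = \tr(T\Phi) = 2\psi$, so $T = \psi\Phi + \frac12 \Phi'\Phi$. Since $\Phi^2 = \Id$ and $\Phi'$ anticommutes with $\Phi$, this gives \eqref{eq:H}. The first two formulas in \eqref{eq:ode} follow from $\Phi\bp = \bp$ and $\Phi\bq = -\bq$. The third one is the first row of the second, as $q_{n+1}/q_n = (M_{12}+1)/M_{11}$.

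	On the given open set put $\bu = \ue^{-V/2} \bp$ and $\bv = \ue^{V/2} \bq$. Then $\bu$ is real, $\Im \bv = \pi \bu$, and
	\[
		H = a (\bu' \bv^t - \bv' \bu^t), \qquad M = a (\bu \bv^t + \bv \bu^t), \qquad \Lambda = a \det[\bu',\bv].
	\]
	The remaining claims follow by separating real and imaginary parts and using that $\det[\bu,\bv]$ is constant.
\end{proof}

Finally, we need the equilibrium measure. Let $U(x) = c_\pm |x|^\beta$ for $\pm x \geq 0$, and let $V_t(z) = V(t^{1/\beta} z)/t$. As $t \to \infty$, we have $V_t \to U$ locally uniformly on $\RR$, and $V_t$ converges in $C^\infty$ on a complex neighbourhood of each point of $\RR \setminus \{0\}$. For a pair $e = (e_-,e_+)$ put
\[
	F_t(e) = \Big(\int V_t' \, d\omega, \int x V_t' \, d\omega\Big),
\]
and define $F$ in the same way with $U$ in place of $V_t$.

Since $U$ is convex, the probability measure $\rho$ minimizing the energy $-\iint \log|s-t| \, d\rho \, d\rho + \int U \, d\rho$ is supported on an interval $[e_-,e_+] = [\gamma - 2\alpha, \gamma + 2\alpha]$ with $F(e) = (0,2)$. For $\Re z \neq 0$ its Cauchy transform is
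\[
	\psi(z) = \int \frac{d\rho(s)}{z-s} = \frac{U'(z) - r(z) h(z)}{2}, \qquad
	h(z) = \int \frac{U'(z) - U'(s)}{z-s} \, d\omega(s),
\]
where $r(z) = \sqrt{(z-e_-)(z-e_+)} \sim z$ at infinity (see \cite[Chapter IV]{SaT}). From now on $e$ denotes this pair. The first equation forces $e_- < 0 < e_+$, and we define $\theta \in (0,\pi)$ by $\gamma = -2\alpha\cos\theta$. Observe that $h > 0$ on $\RR \setminus \{0\}$.

Integrating by parts near $x = 0$, we see that $F_t \to F$ in $C^1$ near $e$. The derivative of $\int f d\omega$ with respect to $e_\pm$ is $\frac12 \int \frac{f(s) - f(e_\pm)}{s - e_\pm} d\omega(s)$. Hence $\partial F/\partial e_\pm = \frac12 h(e_\pm) (1,e_\pm)$, and these two vectors are independent. So for large $t$ the equation $F_t = (0,2)$ has a unique solution near $e$, which is by definition $t^{-1/\beta} e(t)$. The local inverses of $F_t$ are uniformly Lipschitz, and
\begin{equation}
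	\label{eq:eprime}
	e_\pm'(t) = t^{1/\beta - 1} \Big(\pm \frac{1}{\alpha h(e_\pm)} + o(1)\Big).
\end{equation}

\section{Asymptotics of the coefficients}
\label{sec:3}
Except in Section~\ref{sec:3.4}, we assume that
\begin{equation}
	\label{eq:exact}
	d\mu = \ue^{-V} dx \quad \text{outside a compact interval } I.
\end{equation}
We write $N = n+1$ and $\ell = N^{1/\beta}$. Notice that $\ell \leq N$.

\subsection{The global scale}
\label{sec:3.1}
We begin with two rough estimates.

\begin{prop}
	\label{prop:rough}
	There is $L > \max |e_\pm|$ such that for large $n$ and all real polynomials $P$ of degree at most $N$
	\begin{equation}
		\label{eq:range}
		\int_{|x| > L\ell} |x| P^2 \, d\mu \leq \ue^{-N} \int P^2 \, d\mu.
	\end{equation}
	Moreover, $\hat\psi_n(z) := \ell N^{-1} \psi_n(\ell z)$ converges to $\psi(z)$ on $\CC_+$.
\end{prop}
\begin{proof}
	Expanding $P$ in Legendre polynomials on $[\ell,2\ell]$, where $\ue^{-V} \geq \ue^{-cN}$, we get $P(x)^2 \leq (c|x|/\ell)^{2N} \int P^2 d\mu$ for $|x| \geq 3\ell$. Since $V(x) \geq N|x|/(c\ell)$ there, \eqref{eq:range} holds for large $L$.

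	For the second claim we follow the usual argument (see \cite{Jo}). The measure $K_n d\mu$ is the intensity of $N$ random points $x_i = \ell s_i$ whose law is proportional to $\prod_{i<j} |x_i - x_j|^2 \prod_i d\mu(x_i)$. With respect to the $N$th power of the finite measure $\jx^{-2} \ue^V d\mu$, this law has the density $Z^{-1} \exp(-N^2 \mathcal{I}_N)$, where
	\[
		\mathcal{I}_N = \frac{1}{N^2} \sum_{i \neq j} \Big( \frac{U_N(s_i) + U_N(s_j)}{2} - \log|s_i - s_j| \Big),
	\]
	$U_N \to U$ locally uniformly, and $U_N(s) \geq |s|/c - c$. The minimal energy $\mathcal{I}$ is approached by bounded densities with compact support in $\RR \setminus \{0\}$. Jensen's inequality applied with such densities gives $\liminf N^{-2} \log Z \geq -\mathcal{I}$. Hence, for every $\delta > 0$, the probability that $\mathcal{I}_N > \mathcal{I} + \delta$ tends to zero. By lower semicontinuity of the energy and uniqueness of its minimizer, the empirical measure of the points $s_i$ converges to $\rho$ in probability.
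\end{proof}

In particular, $a_n + |b_n| = O(\ell)$. We rescale the remaining functions by
\[
	\hat M_n(z) = M_n(\ell z), \qquad \hat\Lambda_n(z) = \frac{\ell}{N} \Lambda_n(\ell z), \qquad \hat H_n(z) = \frac{\ell}{N} H_n(\ell z).
\]
The sequences $(\hat M_n)$ and $(\hat\psi_n)$ are moderate on $\RR$. Thus $(\hat\Lambda_n)$ and $(\hat H_n)$ are moderate on $\RR \setminus \{0\}$.

\begin{prop}
	\label{prop:global}
	There are real numbers $e^n_\pm = \gamma_n \pm 2\alpha_n \to e_\pm$ and a sequence $(h_n)$, moderate and bounded in $C^\infty$ near each compact subset of $\RR \setminus \{0\}$, whose boundary values are real and converge to $h$, such that on $\RR \setminus \{0\}$
	\begin{align}
		\label{eq:Lam}
		\hat\Lambda_n &= -\tfrac12 r_n h_n + \calO(N^{-2}), \\
		\label{eq:rM}
		-r_n \hat M_n &= \frac{2 \hat H_n}{h_n} - \frac{\hat M_n' E \hat M_n}{N h_n} + \calO(N^{-2}),
	\end{align}
	where $r_n(z) = \sqrt{(z-e^n_-)(z-e^n_+)}$. Moreover, $a_n/\ell \to \alpha$, $b_n/\ell \to \gamma$, and
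	\[
		\hat M_n \to M^\circ := -\frac{B}{r} \quad \text{on } \CC_+, \qquad
		B(z) = \begin{pmatrix} 2\alpha & z - \gamma \\ z - \gamma & 2\alpha \end{pmatrix}.
	\]
	The sequence $(\hat H_n)$ is locally bounded in $C^\infty$ up to $\RR \setminus \{0\}$, and its boundary values converge to $hB/2$.
\end{prop}
\begin{proof}
	For large $n$, the boundary values of $\hat H_n$ are real on any given compact subset of $\RR \setminus \{0\}$. So (M2) gives the bound in $C^\infty$. By \eqref{eq:H},
	\[
		-\det \hat H_n = \hat\Lambda_n^2 + \calO(N^{-2}).
	\]
	By (M1), the left-hand side converges on $\RR \setminus \{0\}$ to $r^2 h^2/4$, and the convergence is in $C^\infty$. Hence it has simple real zeros $e^n_\pm \to e_\pm$. Its Taylor series at these points are power series in $z - e^n_\pm$, so we may divide by $r_n^2$ and write $-\det \hat H_n = r_n^2 h_n^2/4$ with $h_n$ as stated.

	Over a compact interval in $\RR \setminus \{0\}$, and for $0 < y \leq y_0$ with $y_0$ small, we now have
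	\[
		\big|\hat\Lambda_n + \tfrac12 r_n h_n\big| \, \big|\hat\Lambda_n - \tfrac12 r_n h_n\big| \leq c N^{-2} y^{-k},
		\qquad |r_n h_n|^2 \geq y/c.
	\]
	Where $N^2 y^{k+1}$ exceeds a large constant, exactly one of the two factors is smaller than $|r_n h_n|/4$. This region is connected. By the convergence at a fixed point with small $y$, it is the first factor, which is therefore $O(N^{-2} y^{-k-1})$. In the remaining region this factor is $O(1/y) = O(N^{-2} y^{-k-2})$. This proves \eqref{eq:Lam}, and \eqref{eq:rM} follows from \eqref{eq:H}.

	Pass to a subsequence along which $\hat M_n \to M$, $a_n/\ell \to a$ and
	\[
		\frac{1}{\ell} \begin{pmatrix} b_n & a_n \\ a_n & b_{n+1} \end{pmatrix} \to J.
	\]
	By \eqref{eq:rM}, the function $rM$ has real boundary values on $\RR \setminus \{0\}$, so it extends to $\CC \setminus \{0\}$. At zero it has at most a simple pole with real residue. Since $M$ is Herglotz, $\lim_{y \downarrow 0} iy M(iy)$ is real, while $r(i0)$ is imaginary. Thus the residue vanishes and $rM$ is entire. By \eqref{eq:M} and \eqref{eq:range}, at infinity
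	\[
		-rM = (z-\gamma) \sigma_1 + 2a \Id + \frac{2a (J - \gamma) - 2\alpha^2 \sigma_1}{z} + O(z^{-2}).
	\]
	The negative powers must vanish. The off-diagonal entry gives $a = \alpha$, then $J_{11} = \gamma$, and so $M = M^\circ$. The limit of $\hat H_n$ is read off from \eqref{eq:rM}.
\end{proof}

We fix $\epsilon > 0$ such that $[-5\epsilon,5\epsilon] \subset (e_-,e_+)$. The next estimate covers all scales between $1$ and $\ell$ at once.

\begin{prop}
	\label{prop:lower}
	There are $c, \eta > 0$ such that for large $n$, $|x| \leq 4\epsilon\ell$ and $0 < y \leq \eta\jx$,
	\begin{equation}
		\label{eq:rho}
		\varrho_n(z) := \frac{|\ue^{V(z)}|}{y K_n(z)} \leq c \frac{\jx}{y} \exp\big(-y \jx^{\beta-1}/c\big).
	\end{equation}
\end{prop}
\begin{proof}
	Let $X$ be one of the intervals $\pm[\epsilon,4\epsilon]$, and let $\bu(z) = \sqrt{a_n} \, \ue^{-V(\ell z)/2} \bp_n(\ell z)$. On $X$ we have $\bu' = N \hat H_n E \bu$ by \eqref{eq:ode}. The matrix $\hat H_n$ is uniformly positive definite there, and its derivative is bounded. Since
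	\[
		\frac{d}{dx} \pair{\hat H_n E \bu}{E \bu} = \pair{\hat H_n' E \bu}{E \bu},
	\]
	the function $\norm{\bu}^2$ is comparable on $X$ with its mean value. By Proposition~\ref{prop:global}, $\int_X \norm{\bu}^2 dx \to 2\alpha\,\omega(X) > 0$. Hence $\norm{\bu} \geq 1/c$ on $X$.

	For $x \in X$ and small $y$ we have $\partial_y \bu = iN (\hat H_n E + O(y)) \bu$. By Gronwall's inequality, $\norm{\bu} \geq 1/c$ for $y \leq 1/N$. The function $k = \Im(u_2 \bar u_1) = 1/\varrho_n(\ell z)$ satisfies
	\[
		\partial_y k = N \Re \pair{\hat H_n E \bu}{E \bu} + O(Ny) \norm{\bu}^2 \geq N \norm{\bu}^2/c \geq 2Nk/c
	\]
	for $y \leq y_0$, if $y_0$ is small. Therefore $k \geq c^{-1} y \, \ue^{Ny/c}$, which is \eqref{eq:rho} for $\epsilon\ell \leq |x| \leq 4\epsilon\ell$.

	If $|x| < \epsilon\ell$ is large, we apply this bound with a smaller index, for which $x$ lies in the above range, and use that $K_n$ increases with $n$. For bounded $x$ it is enough that $K_n \geq p_0^2$.
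\end{proof}

\subsection{The trace formula}
\label{sec:3.2}
We fix three smooth cut-off functions with compact supports. The function $\chi$ equals $1$ near $I$. The function $\chi_0$ is even, equals $1$ on $[-2\epsilon,2\epsilon]$ and is supported in $[-3\epsilon,3\epsilon]$. The function $\chi_1$ is such that $\chi_0 + \chi_1 = 1$ near $[-L,L]$. Let
\[
	\Theta_n(x) = \chi_0(x/\ell) - \chi(x), \qquad
	\norm{\varphi}_* = \max_{0 \leq j \leq J_0} \, \sup_{|x| \leq 4\epsilon\ell} \jx^{j-1} |\varphi^{(j)}(x)|,
\]
where $J_0 > \beta + 9$ is a fixed integer.

\begin{prop}
	\label{prop:middle}
	Uniformly in $\varphi$,
	\begin{align*}
		\Big\lVert \int \Theta_n \varphi \Re M_n \, dx \Big\rVert &\leq o(1) \norm{M_n(i)} \norm{\varphi}_*, \\
		\Big| \int \Theta_n \varphi \Re \Lambda_n \, dx \Big| &\leq o(1) \norm{M_n(i)}^2 \norm{\varphi}_*.
	\end{align*}
\end{prop}
\begin{proof}
	We may assume that $\varphi$ is real and $\norm{\varphi}_* = 1$. Extend $\Theta_n \varphi$ by its Taylor polynomial in $iy$ of degree $J_0 - 1$, cut off to $y \leq \eta\jx$. The extension $\phi$ satisfies $|\phi| \leq c\jx$ and $|\db\phi| \leq c (y/\jx)^{J_0-1}$.

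	Let $Z = a_n \ue^V \bq_n \bq_n^t$. By \eqref{eq:qsmall}, $\norm{Z} \leq \norm{M_n} \varrho_n$, and $\db Z = Z \db V$. By \eqref{eq:refl}, Stokes' formula and \eqref{eq:herg}, the first integral is bounded by
	\[
		c \iint \norm{\db(\phi Z)} \, dx \, dy \leq c \norm{M_n(i)} \iint \jx^{\beta+1} \Big(\frac{y}{\jx}\Big)^{J_0-2} \varrho_n(z) \, dx \, dy,
	\]
	where we integrate over the region in Proposition~\ref{prop:lower}. There $\varrho_n \leq c \jx^{-j} (\jx/y)^{j+1}$ for $j = \beta + 4$. Since $\varrho_n \to 0$ pointwise, the last integral tends to zero by dominated convergence.

	For the second integral we take $Z = a_n \ue^V \det[\bq_n',\bq_n]$. By \eqref{eq:ode}, the estimates acquire the factor $\norm{M_n'} \leq c \norm{M_n(i)} (\jx/y)^2$, and the same argument applies.
\end{proof}

Let
\[
	\Delta_n = \begin{pmatrix} b_n - \tilde b_n & 2(a_n - \tilde a_n) \\ 2(a_n - \tilde a_n) & b_{n+1} - \tilde b_{n+1} \end{pmatrix},
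	\qquad
	B_0 = \begin{pmatrix} 1 & \cos\theta \\ \cos\theta & 1 \end{pmatrix}.
\]

\begin{theorem}
	\label{thm:trace}
	The sequence $(M_n)$ is locally bounded on $\CC_+$. If $M_n \to M_\infty$ along a subsequence, then $\Delta_n$ converges along it to a matrix $\Delta$, the function $-iM_\infty$ extends holomorphically to $\hat\CC \setminus I$, is real on $\RR \setminus I$, and
	\begin{equation}
		\label{eq:trace}
		-i \sin\theta \, M_\infty(z) = B_0 + \frac{\Delta}{z} + O(z^{-2}).
	\end{equation}
\end{theorem}
\begin{proof}
	We use Cauchy's formula in the following form. Let $f$ be holomorphic on $\CC_+$ and moderate on $\RR$. Suppose that it extends by reflection to a neighbourhood of infinity, with polynomial part $P$. Then
	\begin{equation}
		\label{eq:cauchy}
		f(z) = P(z) - \frac{1}{\pi} \Big\langle \Im f, \frac{1}{z-s} \Big\rangle.
	\end{equation}
	Here and below $s$ is the variable of the test function. We apply \eqref{eq:cauchy} to functions built from $M_n$ and $\psi_n$, after restricting the integrals that define them to $[-L\ell,L\ell]$. By \eqref{eq:range}, the restriction causes only exponentially small errors.

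	\emph{Step 1: a representation of $M_n$.} Let $R_n(z) = \ell r_n(z/\ell)$ and $S_n = -R_n M_n/(2a_n)$. Set
	\[
		\calJ_n(\varphi) = -\pi^{-1} \pair{\Im S_n}{(\chi_0 + \chi_1)(s/\ell) \, \varphi(s)}.
	\]
	Expanding \eqref{eq:M} at infinity, we obtain from \eqref{eq:cauchy}
	\begin{gather*}
		S_n(z) = \Id + \frac{z - \ell\gamma_n}{2a_n} \sigma_1 + \calJ_n\Big(\frac{1}{z-s}\Big) + o(1), \\
		D_n := \begin{pmatrix} b_n - \ell\gamma_n & a_n - \ell^2\alpha_n^2/a_n \\ a_n - \ell^2\alpha_n^2/a_n & b_{n+1} - \ell\gamma_n \end{pmatrix} = \calJ_n(1) + o(1).
	\end{gather*}
	We split the cut-off function into $\chi + \Theta_n + \chi_1(s/\ell)$.

	On the supports of the first two terms $-\Im S_n = s_n \Re M_n$, where $s_n = |R_n|/(2a_n)$ tends to $\sin\theta$ locally in $C^\infty$. The part with $\Theta_n$ is estimated by Proposition~\ref{prop:middle}. By \eqref{eq:rM} and (M1), if $\varphi(\ell s)$ is bounded in $C^\infty$ near $\supp\chi_1$, then the part with $\chi_1$ equals
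	\[
		\frac{\ell^2}{2\pi a_n N} \Big\langle \Im (\hat M_n' E \hat M_n), \frac{\chi_1(s) \varphi(\ell s)}{h_n(s)} \Big\rangle + O\big(\ell N^{-3/2}\big).
	\]
	For $\varphi = 1/(z-s)$ there is an additional factor $O(1/\ell)$, so this part is $o(1)$. For $\varphi = 1$ we use the identity $(M^\circ)' E M^\circ = 2\alpha\sigma_3/r^2$. It shows that this part equals $-\frac12 \delta_n \sigma_3 + o(1)$, where
	\[
		\delta_n = \frac{\ell}{2\alpha N} \Big(\frac{1}{h(e_+)} - \frac{1}{h(e_-)}\Big).
	\]
	Consequently,
	\begin{gather}
		\label{eq:S}
		S_n(z) = \Id + \frac{z - \ell\gamma_n}{2a_n} \sigma_1 + \frac{1}{\pi} \Big\langle \Re M_n, \frac{s_n \chi}{z-s} \Big\rangle + o(1) \norm{M_n(i)}, \\
		\label{eq:D}
		D_n + \tfrac12 \delta_n \sigma_3 = \pi^{-1} \pair{\Re M_n}{s_n \chi} + o(1) \norm{M_n(i)}.
	\end{gather}
	The first formula holds locally uniformly on $\CC_+$, and uniformly for $z = iy$ with $y \geq 1$.

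	\emph{Step 2: boundedness.} Suppose that $\norm{M_n(i)} \to \infty$ along a subsequence. We may assume that $M_n/\norm{M_n(i)}$ converges to a Herglotz function $M \neq 0$. By \eqref{eq:S},
	\[
		-iM(z) = \pi^{-1} \pair{\Re M}{\chi/(z-s)}.
	\]
	The right-hand side is holomorphic near infinity and vanishes there. Its real part is non-negative in $\CC_+$, and by symmetry also in the lower half-plane. By the minimum principle it vanishes identically, which is a contradiction.

	Thus $(M_n)$ is locally bounded. If $M_n \to M_\infty$, then \eqref{eq:S} gives
	\[
		-i \sin\theta \, M_\infty(z) = B_0 + \pi^{-1} \sin\theta \, \pair{\Re M_\infty}{\chi/(z-s)}.
	\]
	Since $\chi$ is arbitrary, the required extension exists. By \eqref{eq:D}, formula \eqref{eq:trace} holds with $\Delta = \lim (D_n + \frac12 \delta_n \sigma_3)$. In view of \eqref{eq:eprime}, this limit equals $\lim \Delta_n$ provided that
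	\begin{equation}
		\label{eq:edges}
		\ell e^n = e(N) + o(1).
	\end{equation}

	\emph{Step 3: the position of the edges.} For $j \in \{0,1\}$, the coefficient of $1/z$ in the expansion of $z^j \hat\psi_n/r_n$ at infinity equals $j$. We compute it by \eqref{eq:cauchy}. Near $\supp\chi_1$, formula \eqref{eq:Lam} gives $\hat\psi_n/r_n = V_N'/(2r_n) - h_n/2 + \calO(N^{-2})$. Let $\omega_n$ be the arcsine distribution on $[e^n_-,e^n_+]$, and let $\varphi_j(s) = s^j/(\pi |r_n(s)|)$. We obtain
	\[
		\frac12 \int s^j V_N' \, d\omega_n + \frac1N \pair{\Re\Lambda_n}{(\chi_0 \varphi_j)(s/\ell)} = j + O(N^{-3/2}).
	\]
	Write $\varphi_j(s/\ell) = \varphi_j(0) + \varphi(s)/\ell$, so that $\norm{\varphi}_* \leq c$. The function $-\psi_n$ is Herglotz, and by Step 2
	\begin{equation}
		\label{eq:psii}
		|\psi_n(i)| \leq \sum_{k=0}^n \frac{\norm{M_k(i)}}{2a_k} \leq c \frac{N}{\ell} \log N.
	\end{equation}
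	Together with Proposition~\ref{prop:middle}, this shows that $\varphi$ contributes $O(\ell^{-2} \log N)$. Inverting $F_N$, we get
	\begin{equation}
		\label{eq:edges2}
		\ell e^n = e(N) + O\big(|d_n| + \ell^{-1} \log N + \ell N^{-3/2}\big),
	\end{equation}
	where $d_n = \pair{\Re\Lambda_n}{\chi_0(s/\ell)}$.

	It remains to prove that $d_n \to 0$. By the last formula in \eqref{eq:ode},
	\begin{equation}
		\label{eq:dn}
		d_n = \frac12 \int \chi_0'(s) \log\Big(\frac{a_n}{\pi} \ue^{V(\ell s)} |q_n(\ell s)|^2\Big) \, ds + \pair{\Re \Gamma(\hat M_n)}{\chi_0}.
	\end{equation}
	The sequence $\Gamma(\hat M_n)$ is moderate on $\RR$, because the functions $-1/(\hat M_n)_{11}$ are Herglotz and converge. Its limit is $\frac12 (\log M^\circ_{11})' + 1/(2r)$. Hence the second term tends to $\frac12 \int \chi_0 (\log|M^\circ_{11}|)' \, ds$.

	For the first term, let $Z_n(z) = \pi^{-1} a_n \ue^{V(\ell z)} q_n(\ell z)^2$. Over the set $\epsilon < |x| < 4\epsilon$, we have $|Z_n| \leq c y^{-2} \ue^{-Ny/c}$ by \eqref{eq:qsmall} and \eqref{eq:rho}. Also, $\partial Z_n = 2 (\Gamma(\hat M_n) - N\hat\Lambda_n) Z_n$ and $\db Z_n = N Z_n \db V_N$. The exponential factor absorbs all powers of $N$, so $(Z_n)$ is moderate on this set, and it tends to zero for $y > 0$. By \eqref{eq:amp}, the boundary values of $-i (\hat M_n)_{11} + Z_n$ are real and equal to the argument of the logarithm in \eqref{eq:dn}. By (M1) and (M2), they converge to $|M^\circ_{11}|$ uniformly on $\supp\chi_0'$. The limits of the two terms in \eqref{eq:dn} cancel, and \eqref{eq:edges} follows.
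\end{proof}

\subsection{Reflectionless limits}
\label{sec:3.3}
Let $M_\infty$ and $\Delta$ be as in Theorem~\ref{thm:trace}. For a non-zero $v \in \RR^2$, let $\pi\xi_v$ be the boundary argument of the Herglotz function $v^t M_\infty v$. Then $\xi_v = 1/2$ almost everywhere outside $I$, and
\begin{equation}
	\label{eq:exp}
	-i \sin\theta \, v^t M_\infty(z) v = v^t B_0 v \, \exp \int \frac{\xi_v(s) - 1/2}{s-z} \, ds,
\end{equation}
since both sides have the same argument and the same value at infinity.

\begin{prop}
	\label{prop:bp}
	We have $\xi_v = 1/2$ almost everywhere on $\{\mu' > 0\}$.
\end{prop}
\begin{proof}
	By \eqref{eq:weyl}, $v^t M_n v = 2a_n (v^t \bp_n)^2 (m - m_{n,v})$ and $m_{n,v} \to m$ on $\CC_+$. Fix $w \in \CC_+$ and a small $\delta > 0$, and let $X$ be the set where $|m(s+i0) - w| < \delta \Im w$. Since $m_{n,v}$ is real on $\RR$, almost everywhere on $X$ we have
	\[
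		\arg (v^t M_n v) = \arg (w - m_{n,v}) + O(\delta) = \pi - \arg (m_{n,v} - \bar w) + O(\delta).
	\]
	The Herglotz functions $m_{n,v} - \bar w$ converge to $m - \bar w$, whose argument on $X$ is $\pi/2 + O(\delta)$. Passing to weak-$*$ limits, we get $\xi_v = 1/2 + O(\delta)$ almost everywhere on $X$, with an absolute constant. Countably many such sets cover almost all of $\{\mu' > 0\}$, and $\delta$ is arbitrary.
\end{proof}

\begin{theorem}
	\label{thm:exact}
	Theorem~\ref{thm:A} and the first assertion of Theorem~\ref{thm:B} hold for measures satisfying \eqref{eq:exact}.
\end{theorem}
\begin{proof}
	It is enough to argue along a subsequence for which $M_n \to M_\infty$. Then $\zeta_n \ue^{2in\theta}$ has a limit $\zeta$. Taking determinants in \eqref{eq:trace}, we find $\Delta_{11} + \Delta_{22} = 2\cos\theta \, \Delta_{12}$. With $\bw = (1,\ue^{i\theta})^t$, this and \eqref{eq:zeta} give
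	\[
		\Delta = \Re (\zeta \bw \bw^t), \qquad B_0 = \Re (\bw \bar\bw^t).
	\]
	By the recurrence relation and Proposition~\ref{prop:global}, $M_{n+1} \to T M_\infty T^t$, where
	\[
		T = \begin{pmatrix} 0 & 1 \\ -1 & 2\cos\theta \end{pmatrix}.
	\]
	Thus $\Delta_{n+1} \to T \Delta T^t$. Since $T\bw = \ue^{i\theta} \bw$, we conclude that $\zeta_{n+1} - \zeta_n \to 0$.

	Comparing the coefficients of $1/z$ in \eqref{eq:exp} and using Proposition~\ref{prop:bp}, we obtain
	\[
		\big|\Re \big(\zeta (v^t \bw)^2\big)\big| = |v^t \bw|^2 \Big| \int (\xi_v - \tfrac12) \, ds \Big| \leq \tfrac12 |v^t \bw|^2 \, |\{\mu' = 0\}|.
	\]
	As $v^t \bw$ is an arbitrary non-zero complex number, Theorem~\ref{thm:A} follows.

	Now assume the hypothesis of Theorem~\ref{thm:B}. We claim that $a_n \norm{\bp_n(\lambda)}^2 \to 0$ for each atom $\lambda$ of $\mu$. The ratio $q_{n+1}/q_n$ converges to $((M_\infty)_{12} + 1)/(M_\infty)_{11}$, which equals $\ue^{-i\theta}$ at infinity. Fix $z$ at which this limit is not real. By \eqref{eq:cd},
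	\[
		f_n(s) := \frac{a_n \det[\bp_n(s),\bq_n(z)]}{s-z} = \sum_{k > n} q_k(z) p_k(s) \quad \text{in } L^2(\mu).
	\]
	By \eqref{eq:M}, $\int |f_n|^2 d\mu \leq c a_n \norm{\bq_n(z)}^2$. Since $\bp_n(\lambda)$ is real, the choice of $z$ and the Cauchy--Schwarz inequality give
	\[
		a_n^2 \norm{\bp_n(\lambda)}^2 \norm{\bq_n(z)}^2 \leq c |f_n(\lambda)|^2 \leq c a_n \norm{\bq_n(z)}^2 \sum_{k > n} p_k(\lambda)^2.
	\]
	The last sum tends to zero, which proves the claim.

	Hence the measures representing $M_n$ tend to zero on compact subsets of $(\lambda_-,\lambda_+)$. So $v^t M_\infty v$ is real, analytic and increasing on this interval, and there is $\lambda_v \in [\lambda_-,\lambda_+]$ such that $\xi_v = 1$ on $(\lambda_-,\lambda_v)$ and $\xi_v = 0$ on $(\lambda_v,\lambda_+)$. The exponential in \eqref{eq:exp} equals $(z - \lambda_v)/\sqrt{(z-\lambda_-)(z-\lambda_+)}$. By polarization and \eqref{eq:trace},
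	\[
		-i \sin\theta \sqrt{(z-\lambda_-)(z-\lambda_+)} \, M_\infty(z) = \Big(z - \frac{\lambda_- + \lambda_+}{2}\Big) B_0 + \Delta.
	\]
	We take determinants at $z = (\lambda_- + \lambda_+)/2$. Since $\det\Delta = -|\zeta|^2 \sin^2\theta$, we get $|\zeta| = (\lambda_+ - \lambda_-)/2$.
\end{proof}

\subsection{Non-smooth tails}
\label{sec:3.4}
In this section $\mu$ satisfies only \eqref{eq:tails}. For large $R$, let $\mu^R$ be the measure equal to $\mu$ on $[-R,R]$ and to $\ue^{-V} dx$ elsewhere.

\begin{prop}
	\label{prop:tails}
	There is $c$ such that for all large $R$
	\[
		\limsup_{n \to \infty} \big( |a_n(\mu) - a_n(\mu^R)| + |b_n(\mu) - b_n(\mu^R)| \big) \leq c R^{-\delta}.
	\]
\end{prop}
\begin{proof}
	Write $d\mu = \ue^{g} d\mu^R$, where $g = 0$ on $[-R,R]$ and $|g(x)| \leq c |x|^{-1-\delta}$. For $t \in [0,1]$ consider the measure $d\mu_t = \ue^{tg} d\mu^R$, and let
	\[
		k_n(t) = \sup_{y \geq 1} \norm{M_n(iy;\mu_t)}.
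	\]
	Then $\limsup_n k_n(0) \leq c_0$ with $c_0$ independent of $R$. Indeed, for $y$ larger than a number depending on $R$ this follows from \eqref{eq:S}. For the remaining $y$ it follows from \eqref{eq:exp} and Proposition~\ref{prop:bp}, because the set where the density vanishes does not depend on $R$.

	Let $g_{jk} = \int g p_j p_k \, d\mu_t$, and let a dot denote $d/dt$. The orthogonality relations give $\dot p_k = -\frac12 g_{kk} p_k - \sum_{j<k} g_{jk} p_j$. This leads to the Toda equations
	\begin{equation}
		\label{eq:toda}
		\dot a_n = \tfrac12 a_n (g_{n+1,n+1} - g_{nn}), \qquad \dot b_n = a_n g_{n,n+1} - a_{n-1} g_{n-1,n}.
	\end{equation}
	By \eqref{eq:cd}, it also gives $\dot\bp_n = C \bp_n$ and $\dot\bq_n = C \bq_n$, where
	\[
		C(z) = \tfrac12 \diag(g_{nn}, -g_{n+1,n+1}) - a_n \int \frac{g(s) \bp_n(s) \bp_n(s)^t}{s-z} \, d\mu_t(s) \, E.
	\]
	By \eqref{eq:M}, $a_n \int_{|s| \leq y} \norm{\bp_n}^2 d\mu_t \leq 2y k_n(t)$ for $y \geq 1$. Summing over dyadic intervals, we get
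	\begin{equation}
		\label{eq:g}
		a_n \int |g| \, \norm{\bp_n}^2 \, d\mu_t \leq c R^{-\delta} k_n(t).
	\end{equation}
	Since $\dot M_n = (\dot a_n/a_n) M_n + C M_n + M_n C^t$ and $|g_{kk}| \leq c R^{-\delta}$, it follows that
	\[
		k_n(t) \leq k_n(0) + c R^{-\delta} \int_0^t k_n(u)^2 \, du.
	\]
	Thus, if $R$ is large, $k_n \leq 2c_0$ on $[0,1]$ for all large $n$. Now \eqref{eq:toda} and \eqref{eq:g} finish the proof.
\end{proof}

Letting $R \to \infty$, we deduce Theorem~\ref{thm:A} and the first assertion of Theorem~\ref{thm:B} from Theorem~\ref{thm:exact}.

Let us prove the second assertion of Theorem~\ref{thm:B}. In the even case $\theta = \pi/2$ and $b_n = \tilde b_n = 0$, so $\zeta_n$ is imaginary. As $|\zeta_n| \to \lambda$ and $\zeta_{n+1} - \zeta_n \to 0$, the sequence $(\zeta_n)$ converges. This gives the formula for $a_n$ with one of the signs. Put $x_k = a_{2k} p_{2k}(0)^2$. By \eqref{eq:eprime}, the differences $\tilde a_{n+1} - \tilde a_n$ converge, and hence
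\[
	\frac{x_{k+1}}{x_k} = \frac{a_{2k} a_{2k+2}}{a_{2k+1}^2} = 1 + \frac{\pm 2\lambda + o(1)}{a_{2k}}.
\]
For the plus sign, $x_k$ eventually increases, so $\sum_k x_k/a_{2k} = \infty$. For the minus sign, eventually $\lambda x_k/a_{2k} \leq x_k - x_{k+1}$, so the series converges. Its sum is $\sum_n p_n(0)^2 = 1/\mu(\{0\})$, which completes the proof.

\subsection{Even case}
\label{sec:3.5}
In this section we prove Theorem~\ref{thm:C}. For a smooth even function $f$ with $f'(s) = O(|s|^{\beta-1})$ we set
\[
	g_f(z) = \frac{z^2}{2\pi i} \int \frac{f'(s)}{s} \frac{ds}{s^2 - z^2}, \qquad z \in \CC_+.
\]
This function is smooth up to $\RR$, where $\Re g_f = f'/2$, and $g_f(0) = 0$. The function $W$ is adapted to $I$ exactly when $\Im g_W = 0$ on an open interval $I_2 \supset I$, which we take bounded and symmetric.

Let us check that an adapted function exists. For $f \in C_c^\infty(\RR)$, the function $2\Im g_f$ is, up to a constant, the derivative of the Hilbert transform $\mathsf{H} f$. So we need to solve $\mathsf{H} f = \phi$ on $\overline{I_2}$ for a given smooth odd $\phi$, and to take the even part of the solution. Let $\mathsf{X}$ be a linear extension operator from $\overline{I_2}$ which is bounded on $L^2$, preserves smoothness, and has values supported in a fixed compact set. Put $f = -\chi_0(s/R) \mathsf{H} \mathsf{X} \phi_1$. On $\overline{I_2}$ we have $\mathsf{H} f = \phi_1 + \mathsf{K} \phi_1$, where for large $R$ the operator $\mathsf{K}$ has small norm on $L^2$ and smooth range. Thus $\phi_1 = (\Id + \mathsf{K})^{-1} \phi$ is smooth and gives a solution.

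Put $f = W - V$ and $d\nu = \pi^{-1} \ue^W d\mu$. The measure $\nu$ is even and equals $dx/\pi$ outside a compact set. By Krein's inverse spectral theorem (see \cite{Kr, De2}), there is a unique smooth real function $\kappa$ on $[0,\infty)$ for which $\nu$ is the spectral measure of \eqref{eq:dirac}.

Let $\bp^D_t(z)$ be the solution of \eqref{eq:dirac}. Let $\bq^D_t(z)$ be the square integrable solution of the same equation with initial value $(m^D(z),1)^t$. Then $m^D$ is a Herglotz function with measure $\nu$. We set
\[
	M^D_t = \bp^D (\bq^D)^t + \bq^D (\bp^D)^t, \quad
	\psi^D_t = \det[\partial_z \bp^D,\bq^D], \quad
	K^D_t = \int_0^t \norm{\bp^D_u}^2 \, du.
\]
We use the following standard facts (see \cite{CG, De2}). The functions $M^D_t$ and $-\psi^D_t = \frac12 \int_0^t \tr M^D_u \, du$ are Herglotz. The system is in the limit point case, and \eqref{eq:qsmall} holds with $a_n$ replaced by $1$. The function $K^D_t$ is the diagonal of the reproducing kernel of the Paley--Wiener space of type $t$, equipped with the norm of $L^2(\nu)$. Finally, for fixed $t > 0$ and $z \to \infty$ non-tangentially,
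\begin{equation}
	\label{eq:high}
	-i M^D_t(z) = \Id + \frac{\kappa(t) \sigma_1 + o(1)}{z}, \qquad \psi^D_t(z) = -it + o(1).
\end{equation}
Proposition~\ref{prop:alg} applies to these functions, with $a = 1$ and with $V$ replaced by $\log\pi - f$. Accordingly, $\Lambda^D_t = \psi^D_t + f'/2$. We choose $\chi$ even and supported in a compact interval $I_1 \subset I_2$.

\begin{prop}
	\label{prop:dirac}
	The family $(M^D_t)$ is locally bounded on $\CC_+$ as $t \to \infty$. If $M^D_t \to M^D_\infty$ along a sequence $t \to \infty$, then $\kappa(t)$ has a limit $\kappa_\infty$ along it, the function $-iM^D_\infty$ extends holomorphically to $\hat\CC \setminus I$, is real on $\RR \setminus I$, and
	\begin{equation}
		\label{eq:traceD}
		-i M^D_\infty(z) = \Id + \frac{\kappa_\infty \sigma_1}{z} + O(z^{-2}).
	\end{equation}
	Moreover, there are functions $L_n$, holomorphic on $\hat\CC \setminus I_1$, real on $\RR \setminus I_1$ and vanishing at infinity, such that on $\RR$
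	\begin{equation}
		\label{eq:match}
		\psi_n - g_W - \psi^D_{t_n} = i L_n' + \calO(\delta_n), \qquad \delta_n \to 0.
	\end{equation}
\end{prop}
\begin{proof}
	On the Paley--Wiener space of type $1$, the norm of $L^2(\nu)$ is dominated by that of $L^2(dx)$. Hence $y K^D_t(z) \geq c^{-1} \sinh 2y$ for $t \geq 1$. This replaces Proposition~\ref{prop:lower}. Consequently, Proposition~\ref{prop:middle} holds for $M^D_t$ and $\Lambda^D_t$, with $o(1)$ referring to $t \to \infty$ and uniform in $\ell$.

	Fix $t$, and let $\phi$ be either $-iM^D_t - \Id$ or $i\psi^D_t - t$, extended to the lower half-plane by reflection. By \eqref{eq:high} and \eqref{eq:herg}, the family $\phi(\ell z)$ is moderate and tends to zero as $\ell \to \infty$. So the Cauchy--Pompeiu formula for $\phi(z) \chi_0(z/\ell)$ gives
	\[
		\phi(z) = -\frac{1}{\pi} \lim_{\ell \to \infty} \Big\langle \Im \phi, \frac{\chi_0(s/\ell)}{z-s} \Big\rangle.
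	\]
	For the first choice of $\phi$ we obtain
	\[
		-i M^D_t(z) = \Id + \frac1\pi \Big\langle \Re M^D_t, \frac{\chi}{z-s} \Big\rangle + o(1) \norm{M^D_t(i)} \, \Big\lVert \frac{1}{z-s} \Big\rVert_*,
	\]
	where the supremum in $\norm{\cdot}_*$ is taken over $\RR$. Letting $z \to i\infty$, we also get
	\[
		\kappa(t) \sigma_1 = \pi^{-1} \pair{\Re M^D_t}{\chi} + o(1) \norm{M^D_t(i)}.
	\]
	The assertions about $M^D_t$ now follow as in Step 2 of the proof of Theorem~\ref{thm:trace}.

	For the second choice of $\phi$ we obtain
	\begin{equation}
		\label{eq:psiD}
		\psi^D_t(z) = -it + \frac{i}{2\pi} \int \frac{f'(s)}{s} \, ds - g_f(z) + \frac{i}{\pi} \Big\langle \Re\Lambda^D_t, \frac{\chi}{z-s} \Big\rangle + o(1).
	\end{equation}
	Here, and until the end of the proof, $o(1)$ denotes a function bounded by $o(1) y^{-k}$ on bounded subsets of $\CC_+$. Observe that $t_n \to \infty$, because $\beta \geq 1$.

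	We turn to $\psi_n$. By symmetry, $\gamma_n = 0$ and $d_n = 0$. We apply \eqref{eq:cauchy} to $\psi_n/R_n$ and argue as in Step 3, using \eqref{eq:Lam} and Proposition~\ref{prop:middle}. If $\tilde\omega$ is the arcsine distribution on $[-2\ell\alpha_n,2\ell\alpha_n]$, this gives
	\[
		\psi_n(z) = \frac{R_n(z)}{2} \int \frac{V'(s) \, d\tilde\omega(s)}{z-s} + \frac{R_n(z)}{\pi} \Big\langle \Re\Lambda_n, \frac{\chi}{|R_n(s)| (z-s)} \Big\rangle + o(1).
	\]
	On bounded sets $R_n = 2i\ell\alpha_n (1 + O(\ell^{-2}))$. By \eqref{eq:psii}, we may replace $R_n(z)/|R_n(s)|$ by $i$, at the cost $O(\ell^{\beta-3} \log N) = o(1)$. Since $V$ is even,
	\[
		\int \frac{V'(s) \, d\tilde\omega(s)}{z-s} = \int \frac{V'(s)}{s} \Big(\frac{z^2}{z^2 - s^2} - 1\Big) \, d\tilde\omega(s).
	\]
	Using $\beta < 3$ once more, we arrive at
	\begin{equation}
		\label{eq:psiJ}
		\psi_n(z) = -i \mathsf{t}(\ell\alpha_n) + g_V(z) + \frac{i}{\pi} \Big\langle \Re\Lambda_n, \frac{\chi}{z-s} \Big\rangle + o(1),
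	\end{equation}
	where
	\begin{equation}
		\label{eq:t}
		\mathsf{t}(a) = \frac1\pi \int_0^1 \frac{V'(2au) \, du}{u \sqrt{1-u^2}}, \qquad \mathsf{t}'(a) = O\big(a^{\beta-2} \log a\big).
	\end{equation}
	By \eqref{eq:edges2} with $d_n = 0$, we have $\mathsf{t}(\ell\alpha_n) = \mathsf{t}(\tilde a_n) + o(1)$. On the other hand,
	\[
		t_n = \mathsf{t}(\tilde a_n) + \frac{1}{2\pi} \int \frac{f'(s)}{s} \, ds + o(1).
	\]
	Subtracting \eqref{eq:psiD} from \eqref{eq:psiJ}, we obtain \eqref{eq:match} with
	\[
		L_n'(z) = \pi^{-1} \pair{\Re\Lambda_n - \Re\Lambda^D_{t_n}}{\chi/(z-s)}.
	\]
	The distribution here is odd, so $L_n' = O(z^{-2})$, and it has a primitive with the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
	It is enough to consider a subsequence along which $n$ has constant parity, $M_n \to M_\infty$ and $M^D_{t_n} \to M^D_\infty$. We omit the index $t_n$. Let
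	\[
		G(z) = \pi^{-1/2} \exp\Big(\frac{W(0)}{2} + \int_0^z g_W(u) \, du\Big).
	\]
	Then $|G|^2 = \ue^W/\pi$ on $\RR$, and $G$ is positive on $I_2$. So $G$ extends holomorphically across $I_2$, and $G^2 d\mu = d\nu$ there. Consider the matrix
	\[
		\calE_n = \sqrt{a_n} \, \big[\bp_n/G, \, G \bq_n\big] \big[\bp^D, \, \bq^D\big]^{-1}.
	\]
	The functions $\bq_n - m \bp_n$ and $\bq^D - m^D \bp^D$ are entire, and $G^2 m - m^D$ is holomorphic across $I_2$. Hence $\calE_n$ is holomorphic on $(\CC \setminus \RR) \cup I_2$ and real on $I_2$. Moreover, $\det\calE_n = 1$ and $M_n = \calE_n M^D \calE_n^t$. We are going to show that $\calE_n$ has a constant limit along a further subsequence.

	On $\CC_+$ we can write
	\begin{equation}
		\label{eq:E}
		\calE_n = \calN(M_n) \, \ue^{\Omega_n \sigma_3} \, \calN(M^D)^{-1},
	\end{equation}
	where
	\[
		\calN(M) = \begin{pmatrix} \frac12 M_{11} & 1 \\[2pt] \frac12 (M_{12} - 1) & (M_{12} + 1)/M_{11} \end{pmatrix}, \qquad
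		\Omega_n = \log \frac{(\bq^D)_1}{\sqrt{a_n} \, G q_n}.
	\]
	The matrices $\calN(M_n)$ and $\calN(M^D)$ have determinant $1$ and are moderate on $\RR$. By \eqref{eq:ode} and \eqref{eq:match},
	\[
		\Omega_n = i L_n + k_n + \phi_n,
	\]
	where $k_n$ is a constant, and $(\phi_n)$ is moderate on $\RR$ and converges to a primitive $\phi$ of $\Gamma(M^D_\infty) - \Gamma(M_\infty)$. By \eqref{eq:exp}, which holds for $M^D_\infty$ as well, the $(1,1)$ entries of the two limits have no zeros on $\hat\CC \setminus I$. Also, $\phi' = O(z^{-2})$ at infinity. Therefore $\phi$, $\calN(M_\infty)$ and $\calN(M^D_\infty)$ extend holomorphically from $\CC_+$ to $\hat\CC \setminus I_1$.

	By \eqref{eq:qsmall}, the sequence $(a_n q_n^2)$ is moderate on $\RR$ and tends to zero on $\CC_+$. Hence, by \eqref{eq:amp}, (M1) and (M2), $\pi^{-1} a_n \ue^V |q_n|^2$ converges to $|(M_\infty)_{11}|$ in $C^\infty(\RR \setminus I)$. The same argument applies to the Dirac system. Thus $\Re\Omega_n$ is bounded in $C^\infty(\RR \setminus I)$. Since $L_n$ is real on $\RR \setminus I_1$ and $(\phi_n)$ is moderate, $(\Re k_n)$ is bounded. By (M2), $(\phi_n)$ is then locally bounded up to $\RR \setminus I_1$. In particular,
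	\begin{equation}
		\label{eq:ReOm}
		\Re\Omega_n = -\Im L_n + O(1)
	\end{equation}
	on compact subsets of $\overline{\CC_+} \setminus I_1$.

	Let $C_1$ and $C_2$ be ellipses with foci at the endpoints of $I_1$, such that $C_1$ lies inside $C_2$, and $C_2$ meets $\RR$ at points $\pm x_2 \in I_2$. Put $\tau_n = \max_{C_2} |\Im L_n|$. By \eqref{eq:E} and \eqref{eq:ReOm}, $\norm{\calE_n} \leq c |y|^{-k} \ue^{\tau_n}$ on $C_2$. The maximum principle for $(z^2 - x_2^2)^k \calE_n(z)$ gives
	\begin{equation}
		\label{eq:Ebound}
		\norm{\calE_n} \leq c \, \ue^{\tau_n} \quad \text{on compact sets inside } C_2.
	\end{equation}
	Solving \eqref{eq:E} for $\ue^{\Omega_n \sigma_3}$, we deduce that
	\begin{equation}
		\label{eq:Lbound}
		|\Im L_n| \leq \tau_n + c + k \big|\log |y|\big| \quad \text{on } C_1.
	\end{equation}
	The function $\Im L_n$ is harmonic outside $C_1$ and vanishes at infinity. In its Poisson representation at a point of $C_2$ we may therefore subtract a fixed positive multiple of the harmonic measure at infinity, keeping the kernel non-negative. This gives $\tau_n \leq \vartheta \tau_n + c$ with $\vartheta < 1$. Hence $(\tau_n)$ is bounded.

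	By \eqref{eq:Ebound} and \eqref{eq:Lbound}, we may pass to a subsequence along which $\calE_n$ converges to some $\calE$ inside $C_2$, $L_n$ converges outside $C_1$, and $\ue^{k_n}$ converges. By \eqref{eq:E}, the function $\calE$ continues holomorphically to the exterior of $C_1$, including infinity. By Liouville's theorem it is constant.

	We have $M_\infty = \calE M^D_\infty \calE^t$, where $\calE$ is real and $\det\calE = 1$. Both limits equal $i\Id$ at infinity, so $\calE$ is a rotation. The vector $\bp^D(0)$ is parallel to $(1,0)^t$, and $\calE_n(0)$ maps it to a multiple of $\bp_n(0)$. The latter is parallel to $(1,0)^t$ for even $n$ and to $(0,1)^t$ for odd $n$. Thus $\calE = \pm\Id$ or $\calE = \pm E$, respectively. Comparing \eqref{eq:trace} with \eqref{eq:traceD}, we conclude that $\Delta = (-1)^n \kappa_\infty \sigma_1$, which is the assertion.
\end{proof}

\section{Applications}
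\label{sec:4}

\subsection{Classical weights}
We first describe local modifications of two classical families.

\begin{example}[Freud and Hermite weights]
	\label{ex:freud}
	Let $\beta \geq 1$ and $d\mu = g(x) \ue^{-|x|^\beta} dx + d\mu_s$. Suppose that $\mu_s$ is a finite singular measure with compact support, and that $g \geq 0$ is locally integrable with $g(x) = 1 + O(|x|^{-1-\delta})$ at infinity. Then
	\[
		\tilde a_n = \frac12 \bigg( \frac{\sqrt\pi \, \Gamma(\beta/2)}{\Gamma((\beta+1)/2)} \, (n+1) \bigg)^{1/\beta} + o(1),
	\]
	where $\Gamma$ is Euler's function. Theorem~\ref{thm:A} gives
	\[
		\limsup_{n \to \infty} \sqrt{4 (a_n - \tilde a_n)^2 + b_n^2} \leq \tfrac12 |\{g = 0\}|.
	\]
\end{example}

\begin{example}[Meixner--Pollaczek weights]
	By Stirling's formula, the weight $\ue^{(2\varphi-\pi)x} |\Gamma(\lambda + ix)|^2$, where $\lambda > 0$ and $0 < \varphi < \pi$, equals $\ue^{-V}$ with $V$ of Freud type and $\beta = 1$. Here $\theta = \varphi$. Let us delete a bounded interval from its support. By Theorems~\ref{thm:A} and~\ref{thm:B}, the coefficients change, up to $o(1)$, by the oscillating terms in \eqref{eq:zeta}, and $|\zeta_n|$ tends to half the length of the interval. For $\varphi = k\pi/N$ this is a slowly modulated $N$-periodic perturbation.
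\end{example}

\subsection{Spectral analysis of Jacobi matrices}
Periodic perturbations of the kind studied in \cite{ST} produce at most one gap. Once a slow modulation is allowed, every local spectral behaviour occurs.

\begin{corollary}
	Let $\beta \geq 1$, and let $\mu_0$ be a finite positive measure on a compact interval $I$. There is a self-adjoint Jacobi matrix with
	\[
		a_n = (n+1)^{1/\beta} + (-1)^n x_n, \qquad b_n = (-1)^n y_n,
	\]
	where $(x_n)$ and $(y_n)$ are bounded and have differences tending to zero, whose spectral measure on $I$ is a positive multiple of $\mu_0$. If $\mu_0' > 0$ almost everywhere on $I$, then $x_n, y_n \to 0$.
\end{corollary}
\begin{proof}
	Extend $\mu_0$ by $\ue^{-c|x|^\beta} dx$, with $c$ chosen so that $\tilde a_n = (n+1)^{1/\beta} + o(1)$, and apply Theorem~\ref{thm:A}.
\end{proof}

For even measures we also obtain a necessary and sufficient condition for the conclusion of Rakhmanov's theorem.

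\begin{corollary}
	Under the hypothesis of Theorem~\ref{thm:C},
	\[
		\limsup_{n \to \infty} |a_n - \tilde a_n| = \tfrac12 \limsup_{t \to \infty} |\kappa(t)|.
	\]
	In particular, $a_n - \tilde a_n \to 0$ if and only if $\kappa(t) \to 0$.
\end{corollary}
\begin{proof}
	By \eqref{eq:eprime} and \eqref{eq:t}, $t_{n+1} - t_n \to 0$. So every sequence tending to infinity has a subsequence of the form $t_{n_j} + o(1)$, and Theorem~\ref{thm:C} applies to it.
\end{proof}

\begin{example}[Lanczos coefficients]
	Avdoshkin, Dymarsky and Smolkin \cite{ADS} observed numerically that for the density
	\[
		\mu'(x) = \frac{(x^2 - \lambda^2)^{(d-3)/2}}{\sinh(|x|/2)}, \qquad |x| > \lambda > 0,
	\]
	the even and odd coefficients split into two branches, and they proposed that the gap is the cause. For $d \geq 2$, condition \eqref{eq:tails} holds with $V(x) = |x|/2 - (d-3)\log|x| - \log 2$ for large $|x|$. Hence Theorem~\ref{thm:B} gives
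	\[
		a_n = \pi \Big(n + \frac{d-1}{2}\Big) + (-1)^n \frac{\lambda}{2} + o(1).
	\]
\end{example}

\begin{remark}
	\label{rem:sharp}
	The restriction $\beta \geq 1$, which for these tails is Carleman's condition, cannot be dropped. Let $d\mu = \ue^{-|x|^\beta} dx$ with $0 < \beta < 1$. By \cite[Theorem A and Section 4.2]{ST}, the numbers $a_{2k} p_{2k}(0)^2$ are bounded above and away from zero, and $K_n(0)$ is bounded. Adding a unit mass at the origin multiplies $a_n^2$ by
	\[
		\frac{(1 + K_{n-1}(0)) (1 + K_{n+1}(0))}{(1 + K_n(0))^2}.
	\]
	For even $n$ this factor equals $1 - p_n(0)^2/(1 + K_n(0))$, so the change of $a_n$ does not tend to zero. Thus two measures with the same positive density have coefficients which do not agree up to $o(1)$.
\end{remark}

\end{document}
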